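\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\nP}{\mathbf{P}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof of an effective gonality theorem]{A short proof of an effective bound for the gonality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duncan--Niu--Park showed that, with two exceptions, the gonality conjecture holds for every line bundle of degree at least $4g-4$ on a curve of genus $g\geq 2$. We give a short proof of this theorem by one induction on the tensor powers of a vector bundle on a fixed symmetric product of the curve. The proof does not use Rathmann's vanishing theorem, and it also yields the sharp bound of Niu--Park.
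\end{abstract}

\maketitle

\section{Introduction}

\noindent The ground field is $\mathbf{C}$, and $C$ denotes a smooth projective curve of genus $g$. Given line bundles $B$ and $L$ on $C$, the Koszul group $K_{p,q}(C,B;L)$ is the middle cohomology of
$$
\wedge^{p+1}H^0(L)\otimes H^0(B\otimes L^{q-1})\longrightarrow\wedge^pH^0(L)\otimes H^0(B\otimes L^q)\longrightarrow \wedge^{p-1}H^0(L)\otimes H^0(B\otimes L^{q+1}).
$$
For $L$ ample and globally generated, it is the space of minimal $p$-th syzygies of degree $p+q$ of the $\Sym H^0(L)$-module $\bigoplus_q H^0(B\otimes L^q)$. We drop $B$ from the notation when $B=\sO_C$.

Let $\gon(C)$ be the least degree of a finite map $C\to\nP^1$. Green--Lazarsfeld \cite{GL} conjectured that for $\deg L\gg0$ the strand $K_{p,1}(C;L)$ ends exactly at $p=\deg L-g-\gon(C)$. Ein--Lazarsfeld \cite{EL} proved this, and Rathmann \cite{Ra} showed that $\deg L\geq 4g-3$ is enough. Duncan--Niu--Park then settled the degree $4g-4$. The purpose of this note is to give a short proof of their theorem.

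\begin{theorem}[{\cite[Theorem 1.1]{DNP}}]\label{main}
Assume that $g\geq 2$ and $\deg L\geq 4g-4$. Then
$$
K_{p,1}(C;L)\neq 0\Longleftrightarrow 1\leq p\leq \deg L-g-\gon(C),
$$
except when $L=\omega_C^2$ and $C$ is either a curve of genus $2$ or a plane quartic. In these two cases,
$$
K_{p,1}(C;L)\neq 0\Longleftrightarrow 1\leq p\leq \deg L-g-\gon(C)+1.
$$
\end{theorem}

The nonvanishing is classical, and duality turns the vanishing into a statement about the groups $K_{p,1}(C,\omega_C;L)$. A line bundle $B$ is called \emph{$p$-very ample} if $H^0(B)\to H^0(B|_\xi)$ is onto for all effective divisors $\xi$ of degree $p+1$. We deduce Theorem \ref{main} from a new proof of the following result, which Niu--Park established in order to obtain the optimal degree bound.

\begin{theorem}[{\cite[Theorem 1.3]{NP}}]\label{vanishing}
Let $p\geq0$, let $B$ be a $p$-very ample line bundle on $C$, and let $L$ be a line bundle with
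$$
h^1(L\otimes B^{-1})\leq h^0(B)-p-2.
$$
Then $K_{p,1}(C,B;L)=0$.
\end{theorem}

Like the earlier proofs, ours starts from the observation of Voisin \cite{Vo} and Ein--Lazarsfeld \cite{EL} that it suffices to show
$$
H^1(C_{p+1},M\otimes N_L)=0,
$$
where $M$ is a kernel bundle and $N_L$ is a line bundle on the symmetric product $C_{p+1}$. Rathmann proves this by induction on $p$, using resolutions of the exterior powers of $M$. Lee--Li--Park \cite[Section 3]{LLP} recently recovered his result from the Buchsbaum--Rim complex and another induction on $p$. Both arguments assume $H^1(L\otimes B^{-1})=0$, so they miss the case $L=\omega_C^2$ of Theorem \ref{main}. In \cite{DNP} that case is handled by a second induction, which takes Rathmann's theorem as an input.

The closest argument to ours is that of Niu--Park \cite[Section 3]{NP}. They express $M$ through its complementary exterior power, lift exterior powers of $M$ to line bundles on the products $C_j\times C_{p+1}$ for $j<\rank M$, and compare the two projections. One projection requires a recursion through Leray spectral sequences, and the other requires dimension estimates for secant loci in $C_j$.

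We borrow from \cite{NP} the complementary exterior power and the comparison of two projections. The new point is to prove a stronger statement, about the \emph{tensor} powers of $Q=M^\vee$:
$$
H^i(C_{p+1},Q^{\otimes j}\otimes S_A)=0\quad\text{for } i\geq 1\text{ and } i+j>h^1(A).
$$
Here $A$ is any line bundle on $C$, and $S_A$ is the descent of $A^{\boxtimes (p+1)}$. The factors of a tensor power can be removed one at a time, and removing one amounts to replacing $A$ by $A(x)$ for a point $x\in C$. The resulting induction takes a few lines. The integer $p$ stays fixed, the only auxiliary variety is $C_{p+1}\times C$, and no resolutions or secant loci appear. The argument is related in spirit to Green's $H^0$-lemma \cite[Theorem 4.e.1]{Gr}, which is the case $p=0$ of Theorem \ref{vanishing}, and to the treatment of tensor powers of Picard bundles through Cartesian powers of $C$ by Pareschi--Popa \cite[Section 4]{PP}.

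Apart from standard facts on sheaf cohomology and symmetric products, we quote only Green's duality theorem and the Green--Lazarsfeld nonvanishing theorem.

\section{Preliminaries}\label{sec:prelim}

\noindent Fix $p\geq0$ and put $n=p+1$. The symmetric product $C_n=C^n/\mathfrak S_n$ parametrizes effective divisors of degree $n$ on $C$. Let $U\subseteq C_n\times C$ be the universal divisor, and let
$$
\pi\colon C_n\times C\longrightarrow C_n\quad\text{and}\quad \rho\colon C_n\times C\longrightarrow C
$$
be the projections.

\begin{definition}
For a line bundle $A$ on $C$, set $E_A=\pi_*(\rho^*A|_U)$ and $N_A=\det E_A$. Let $S_A$ be the line bundle on $C_n$ whose local sections are the $\mathfrak S_n$-invariant sections of $A^{\boxtimes n}$.
\end{definition}

The following identities are standard (see \cite[Section 3]{ENP}):
\begin{equation}\label{eq:rules}
S_{A\otimes A'}=S_A\otimes S_{A'},\qquad N_{A\otimes A'}=N_A\otimes S_{A'},\qquad \sO(U)|_{C_n\times\{x\}}=S_{\sO_C(x)}.
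\end{equation}
Taking invariants in the K\"unneth formula gives (see \cite[Lemma 3.7]{ENP})
\begin{equation}\label{eq:kunneth}
H^i(C_n,S_A)=\Sym^{n-i}H^0(A)\otimes\wedge^iH^1(A).
\end{equation}

Let $B$ be a $p$-very ample line bundle. The fiber of $E_B$ at $\xi$ is $H^0(B|_\xi)$, so evaluation of sections gives an exact sequence of vector bundles
\begin{equation}\label{eq:M}
0\longrightarrow M\longrightarrow H^0(B)\otimes\sO_{C_n}\longrightarrow E_B\longrightarrow 0.
\end{equation}
Here $\rank M=h^0(B)-p-1$ and $\det M=N_B^{-1}$. We write $Q=M^\vee$. The link with syzygies is the following lemma of Voisin and Ein--Lazarsfeld, whose proof we recall.

\begin{lemma}[{\cite[Lemma 1.1]{EL}}]\label{lem:voisin}
For any line bundle $L$ on $C$, the group $K_{p,1}(C,B;L)$ is the cokernel of
$$
H^0(B)\otimes H^0(N_L)\longrightarrow H^0(E_B\otimes N_L).
$$
Hence, by \eqref{eq:M}, it is a subspace of $H^1(C_n,M\otimes N_L)$.
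\end{lemma}

\begin{proof}
Write $(x_0,\dots,x_p)$ for a point of $C^n$. The rule $s_0\wedge\dots\wedge s_p\mapsto\det(s_a(x_b))$ identifies the pullback of $N_L$ to $C^n$ with the sheaf of sections of $L^{\boxtimes n}$ vanishing on all the diagonals $x_a=x_b$. Invariant sections correspond to alternating ones, so $H^0(N_L)=\wedge^{p+1}H^0(L)$.

The variety $U$ is the quotient of $C^n$ by the permutations of $x_1,\dots,x_p$. Thus $H^0(E_B\otimes N_L)=H^0(U,\rho^*B\otimes\pi^*N_L)$ consists of the sections of $(B\otimes L)\boxtimes L^{\boxtimes p}$ that are alternating in $x_1,\dots,x_p$ and, if $p\geq1$, vanish along $x_0=x_1$. By Laplace expansion, restriction to $x_0=x_1$ is the Koszul differential, so these sections are the Koszul cycles in $\wedge^pH^0(L)\otimes H^0(B\otimes L)$. The map in the statement sends $t\otimes (s_0\wedge\dots\wedge s_p)$ to $t(x_0)\det(s_a(x_b))$. By the same expansion, its image is the space of Koszul boundaries.
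\end{proof}

The next proposition trades one factor $Q$ for one point of $C$.

\begin{proposition}\label{prop:step}
Let $F$ be a vector bundle on $C_n$, and let $i\geq0$. Suppose that
\begin{enumerate}
\item[(a)] $H^{i}(F\otimes S_{\sO_C(x)})=0$ for some $x\in C$;
\item[(b)] $H^{i+1}(F\otimes S_{\sO_C(x)})=0$ for every $x\in C$;
\item[(c)] $H^{i+2}(F)=0$.
\end{enumerate}
Then $H^i(Q\otimes F)=0$.
\end{proposition}

\begin{proof}
On $C_n\times C$, put
$$
P=\rho^*(\omega_C\otimes B^{-1})\otimes\sO(U)\quad\text{and}\quad G=P\otimes\pi^*F.
$$
We compute $H^{i+1}(G)$ with each of the two projections.

The restriction of $G$ to the fiber $\rho^{-1}(x)$ is $F\otimes S_{\sO_C(x)}$. By cohomology and base change, (a) implies that $R^i\rho_*G$ has finite support, and (b) implies that $R^{i+1}\rho_*G=0$. So both outer terms of the Leray exact sequence
$$
H^1(C,R^i\rho_*G)\longrightarrow H^{i+1}(G)\longrightarrow H^0(C,R^{i+1}\rho_*G)
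$$
vanish, and $H^{i+1}(G)=0$.

Now push forward $0\to(\rho^*B)(-U)\to\rho^*B\to\rho^*B|_U\to0$ by $\pi$. In view of \eqref{eq:M}, the sheaf $(\rho^*B)(-U)$ has direct image $M$ and first higher direct image $H^1(B)\otimes\sO_{C_n}$. Both are locally free, so Serre duality along the fibers of $\pi$ gives
$$
\pi_*P=H^1(B)^\vee\otimes\sO_{C_n}\quad\text{and}\quad R^1\pi_*P=Q.
$$
The Leray exact sequence $H^{i+1}(G)\to H^i(R^1\pi_*G)\to H^{i+2}(\pi_*G)$ therefore reads
$$
H^{i+1}(G)\longrightarrow H^i(Q\otimes F)\longrightarrow H^1(B)^\vee\otimes H^{i+2}(F).
$$
We have seen that the left term is zero, and the right term is zero by (c).
\end{proof}

\section{Proofs of Main Results}

\noindent We retain the notation of Section \ref{sec:prelim} and begin with the vanishing for tensor powers.

\begin{theorem}\label{thm:tensor}
Let $B$ be $p$-very ample, and let $j\geq0$. For every line bundle $A$ on $C$,
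$$
H^i(C_n,Q^{\otimes j}\otimes S_A)=0\quad\text{whenever } i\geq1\text{ and } i+j>h^1(A).
$$
\end{theorem}

\begin{proof}
We use induction on $j$, for all $i$ and $A$ at once. The case $j=0$ follows from \eqref{eq:kunneth}. For $j\geq1$, we apply Proposition \ref{prop:step} to $F=Q^{\otimes(j-1)}\otimes S_A$. Note that $F\otimes S_{\sO_C(x)}=Q^{\otimes(j-1)}\otimes S_{A(x)}$. By the induction hypothesis, it is enough to check that
\begin{enumerate}
\item[(a)] $i+j-1>h^1(A(x))$ for some $x\in C$;
\item[(b)] $i+j>h^1(A(x))$ for every $x\in C$;
\item[(c)] $i+j+1>h^1(A)$.
\end{enumerate}
Since $h^1(A(x))\leq h^1(A)<i+j$, both (b) and (c) hold. If $h^1(A)=0$, then (a) holds because $i+j-1\geq1$. Otherwise, choose a point $x$ at which some section of $\omega_C\otimes A^{-1}$ is nonzero. Then $h^1(A(x))=h^1(A)-1$, which gives (a).
\end{proof}

To identify the exceptions in Theorem \ref{main}, we need an elementary fact. Its second part is \cite[Corollary 3.4]{DNP}.

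\begin{lemma}\label{lem:gon}
Assume that $g\geq2$, and put $k=\gon(C)$.
\begin{enumerate}
\item Every line bundle $A$ of degree $k+2$ has $h^0(A)\leq3$.
\item We have $k\leq g$, with equality exactly for curves of genus $2$ and plane quartics.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $h^0(A)\geq4$. For $x\in C$, the bundle $H=A(-x)$ has $h^0(H)\geq3$. For all $y,z\in C$ we have $h^0(H(-y-z))\leq1$, since the degree is $k-1$. Thus $H$ embeds $C$ as a plane curve of degree $k+1$. Adjunction gives $\omega_C=(A(-x))^{k-2}$, and in particular $k>2$. As $x$ was arbitrary, $(k-2)x\sim(k-2)x'$ for any two points $x,x'$. This gives a map $C\to\nP^1$ of degree $k-2$, a contradiction.

(2) Subtracting $g-2$ points from $\omega_C$ leaves a bundle of degree $g$ with $h^0\geq2$, so $k\leq g$. If $g\geq4$, subtracting $g-4$ points leaves a bundle of degree $g+2$ with $h^0\geq4$, so $k\neq g$ by (1). If $g=2$, then $k=2$. If $g=3$, then $k=3$ exactly when $C$ is not hyperelliptic, that is, when $C$ is a plane quartic.
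\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Put $A=L\otimes B^{-1}$ and $j=h^0(B)-p-2=\rank M-1$. By assumption, $j\geq h^1(A)\geq0$. Since $M\cong\wedge^jQ\otimes\det M$, we get from \eqref{eq:rules} that
$$
M\otimes N_L\cong\wedge^jQ\otimes N_B^{-1}\otimes N_L\cong\wedge^jQ\otimes S_A.
$$
In characteristic zero this is a direct summand of $Q^{\otimes j}\otimes S_A$. Theorem \ref{thm:tensor} with $i=1$ gives $H^1(M\otimes N_L)=0$, and Lemma \ref{lem:voisin} gives $K_{p,1}(C,B;L)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k=\gon(C)$, $r=\deg L-g$ and $A=L\otimes\omega_C^{-1}$. As $\deg L\geq2g$, the bundle $L$ is globally generated and $h^0(L)=r+1$. The two classical results we need are as follows.
\begin{enumerate}
\item[(D)] \emph{Duality} \cite[Theorem 2.c.6]{Gr}. For all $p$, one has $K_{r-1-p,1}(C;L)^\vee\cong K_{p,1}(C,\omega_C;L)$.
\item[(N)] \emph{Nonvanishing} \cite[Appendix]{Gr}. If $L=L_1\otimes L_2$ with $h^0(L_1),h^0(L_2)\geq2$, then $K_{p,1}(C;L)\neq0$ for $1\leq p\leq h^0(L_1)+h^0(L_2)-3$.
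\end{enumerate}
Statement (N) is usually given for the largest $p$. The other values follow because, for $p\geq1$, we have $K_{p,0}(C;L)=0$, so that $K_{p,1}(C;L)=0$ forces $K_{p+1,1}(C;L)=0$ by minimality of the resolution.

Take for $L_1$ a pencil of degree $k$. Then $h^0(L_2)\geq r+1-k$, and (N) gives $K_{p,1}(C;L)\neq0$ for $1\leq p\leq r-k$. It is clear from the definition that $K_{p,1}(C;L)=0$ for $p\leq0$.

The remaining groups are $K_{r-1-p,1}(C;L)$ with $p\leq k-2$. They vanish for $p<0$ by (D). Let $0\leq p\leq k-2$. Every effective divisor $\xi$ of degree $p+1$ has $h^0(\sO_C(\xi))=1$, so $\omega_C$ is $p$-very ample by Riemann--Roch. By (D) and Theorem \ref{vanishing}, we have $K_{r-1-p,1}(C;L)=0$ provided that
\begin{equation}\label{eq:criterion}
h^1(A)\leq g-p-2.
\end{equation}

Since $\deg A\geq2g-2$, the left side of \eqref{eq:criterion} is $1$ if $L=\omega_C^2$ and is $0$ otherwise. The right side satisfies $g-p-2\geq g-k\geq0$ by Lemma \ref{lem:gon}(2). So \eqref{eq:criterion} fails only when $L=\omega_C^2$, $k=g$ and $p=k-2$. By Lemma \ref{lem:gon}(2) again, this leaves just the group $K_{r-k+1,1}(C;L)$ in the two exceptional cases. There $r-k+1=2g-3$, and the group is nonzero by (N) with $L_1=L_2=\omega_C$.
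\end{proof}

\begin{remark}
The same proof gives the optimal result \cite[Theorem 1.1]{NP}. Up to \eqref{eq:criterion} we used only $\deg L\geq2g$. Suppose that $\deg L\geq2g+k-2$, so that $a=\deg A\geq k$. By Riemann--Roch, condition \eqref{eq:criterion} for $p=k-2$ says that $h^0(A)\leq a-k+1$. If $a\geq k+2$, this follows from Lemma \ref{lem:gon}(1) after subtracting $a-k-2$ points. Hence the gonality conjecture holds whenever $\deg L\geq2g+\gon(C)$. If $a=k$ or $a=k+1$, the condition fails exactly when $A$ is a pencil of degree $k$ or embeds $C$ as a plane curve of degree $k+1$. In these cases $h^0(A)=a-k+2$. Then \eqref{eq:criterion} still holds for $p\leq k-3$, and (N) applied to $L=\omega_C\otimes A$ shows that the strand ends at $r-k+1$.
\end{remark}

\begin{remark}
We also recover \cite[Theorem 1.2]{DNP}, which computes $K_{p,1}(C,B;L)$ for $B$ $p$-very ample and $L=B\otimes\omega_C$. If $h^0(B)\geq p+3$, the group vanishes by Theorem \ref{vanishing}. If $h^0(B)=p+1$, it vanishes because $M=0$. If $h^0(B)=p+2$, then $M\otimes N_L=S_{\omega_C}$, and the K\"unneth formula gives $H^1(N_L)=\wedge^pH^0(L)\otimes H^1(L)=0$. By Lemma \ref{lem:voisin} and \eqref{eq:kunneth}, the group is then $H^1(S_{\omega_C})=\Sym^pH^0(\omega_C)$.
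\end{remark}

\end{document}
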